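\documentclass[11pt]{article}
\usepackage{amsmath, amssymb}

\title{Ruled quadrics over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\R{\text{\bf R}}
\def\Z{\text{\bf Z}}
\def\P{\text{\bf P}}
\def\sgn{\operatorname{sgn}}
\def\qed{\ QED \vspace{.1in}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\maketitle

We prove Totaro's ruledness conjecture over every number field:
an anisotropic quadric over a number field is ruled if and only if
its first Witt index is greater than 1. More precisely, a quadric
with first Witt index $i$ is birational to the product of $\P^{i-1}$
with any of its subquadrics of codimension $i-1$ (Theorem \ref{main}).
The dimension of the quadric and the number of real places are arbitrary.
The geometric half of the proof works over all fields of characteristic
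not 2. It shows that any two neighbors of equal dimension of a multiple
of a Pfister form define birational quadrics (Theorem \ref{multiple}).

Recall that a variety is ruled if it is birational to a product with
$\P^1$, and that the first Witt index $i_1(q)$ of an anisotropic form $q$
is its Witt index over the function field of its own quadric.
By a theorem of Karpenko, a quadric with $i_1=1$ is not ruled
\cite[Theorem 6.4]{Karpenko1}. Totaro used this to compute automorphism
groups of affine quadrics, and he conjectured the converse
\cite[Conjecture 3.1]{Totaro1}. The precise version, with the factor
$\P^{i-1}$, is \cite[Conjecture 1.1]{Totaro2}.
It is easy to prove after multiplying both sides by a large projective
space, and the difficulty is to cancel that factor.
Totaro proved the conjecture for forms of dimension at most 10,
of dimension 14, and of odd dimension at most 17 \cite{Totaro1, Totaro2}.
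A number field with a real place has anisotropic forms of every dimension,
so it is not covered by results of that kind.

The proof has two steps. First, the quadric of a multiple of a $t$-fold
Pfister form is birationally fibered by linear spaces of dimension $2^t-1$.
For $t\leq 3$ such a fibration is a Hopf map, coming from a composition
algebra. We construct one for every $t$ by a doubling procedure which
uses no multiplication law. Second, over a number field, every form with
$i_1>1$ lies in a Pfister multiple, with exactly the codimension needed
to account for $i_1$. This step rests on Vishik's theorem on excellent
connections \cite{Vishik2}. It also gives a test for ruledness in terms
of the classical local invariants (Corollary \ref{test}).

We do not prove the conjecture over arbitrary fields, where the second
step fails. Section \ref{other} discusses what is missing and proves
one further case, in which a Pfister divisor is only assumed to exist after
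an extension of odd degree.

\section{Linear fibrations of quadrics}

In this section, we determine the birational geometry of neighbors of
Pfister multiples. Throughout the paper, fields have characteristic
not 2, and all forms and subforms are nondegenerate.
For a form $\varphi$ on a vector space $V$, we write $\varphi(x,y)$ for
the symmetric bilinear form with $\varphi(x,x)=\varphi(x)$. The
projective quadric is $Q(\varphi)\subset \P(V)$, and the cone over it is
$C(\varphi)\subset V$. A $t$-fold Pfister form is a tensor product of $t$
binary forms $\langle 1,-a\rangle$.

\begin{theorem}
\label{multiple}
Let $\pi$ be a $t$-fold Pfister form over a field $k$, with $t\geq 1$,
and let $\varphi=\pi\otimes b$ with $\dim b\geq 2$. There is a variety
$B$ over $k$ such that, for every subform $q$ of $\varphi$ of codimension
$c<2^t$, the quadric $Q(q)$ is birational to $B\times \P^{2^t-1-c}$.
\end{theorem}

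These subforms $q$ are called the neighbors of $\varphi$. Ordinary Pfister
neighbors are the case $\dim b=2$. Knebusch \cite{Knebusch} and Ahmad and Ohm
\cite{AO} treated the special neighbors, those obtained by shrinking
a single copy of $\pi$ in $\varphi$; see \cite[Lemma 3.2]{Totaro1}.
Totaro treated arbitrary neighbors for Pfister forms $\pi$ of dimension
at most 8 \cite{Totaro2}. To handle all neighbors, we need a fibration of
$Q(\varphi)$ whose fibers are linear subspaces of $\P(V)$, so that
their linear sections are again linear.

Define a {\it linear fibration of rank $r$} for a form $\varphi$ of
dimension at least 2 to be a $k$-morphism $\Lambda$ from a dense open
subset $U\subset C(\varphi)$ to the Grassmannian $\text{Gr}(r,V)$, with the
following properties for every geometric point $x$ of $U$.
The subspace $\Lambda(x)$ is totally isotropic, it contains $x$, and
$\Lambda(y)=\Lambda(x)$ for all $y$ in $\Lambda(x)\cap U$.
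Every such form has a linear fibration of rank 1, which sends a nonzero
vector to the line it spans.

\begin{lemma}
\label{double}
If $\psi$ has a linear fibration of rank $r$, then
$\langle 1,-a\rangle\otimes\psi$ has a linear fibration of rank $2r$,
for every $a$ in $k^*$.
\end{lemma}

{\bf Proof. }
Let $W$ be the space of $\psi$, and let $\Lambda$ be the given fibration,
defined on $U\subset C(\psi)$. The new form $\varphi$ takes the value
$\psi(x)-a\psi(y)$ at $(x,y)\in W\oplus W$. At a point of $C(\varphi)$, we have
\begin{equation}
\label{roots}
\psi(x+zy)=\psi(y)z^2+2\psi(x,y)z+a\psi(y).
\end{equation}
If $\psi(y)\neq 0$, this polynomial in $z$ has roots $z_1,z_2$ with
$z_1z_2=a$. The vectors $w_1=x+z_1y$ and $w_2=x+z_2y$ lie in $C(\psi)$.

Conversely, fix $z_1\neq z_2$ with $z_1z_2=a$. The linear map
$(x,y)\mapsto (w_1,w_2)$ has inverse
$$F(w_1,w_2)=(x,y)=\left(\frac{z_1w_2-z_2w_1}{z_1-z_2},\
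\frac{w_1-w_2}{z_1-z_2}\right).$$
For any $w_1$ and $w_2$ in $C(\psi)$, this formula gives
\begin{equation}
\label{values}
\psi(y)=\frac{-2\psi(w_1,w_2)}{(z_1-z_2)^2},\qquad
\psi(x)=z_1z_2\,\psi(y)=a\psi(y).
\end{equation}
Thus $F$ maps the whole product $C(\psi)\times C(\psi)$ into $C(\varphi)$.

Let $U'$ be the set of points of $C(\varphi)$ where $\psi(y)\neq 0$,
the roots of (\ref{roots}) are distinct, and both $w_1$ and $w_2$ lie
in $U$. This is an open subset defined over $k$. Since $U$ spans $W$ over
the algebraic closure $\bar k$, it contains two vectors that are not
orthogonal, and so $U'$ is nonempty by (\ref{values}). It is dense
because $\dim\varphi\geq 4$. On $U'$, set
$$\Lambda'(x,y)=F\big(\Lambda(w_1)\oplus\Lambda(w_2)\big).$$
This defines a morphism on the \'etale double cover of $U'$ that orders
the two roots. Exchanging the roots does not change the subspace, and so
$\Lambda'$ descends to a $k$-morphism on $U'$.

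The subspace $\Lambda'(x,y)$ has dimension $2r$ and contains $(x,y)$.
It is totally isotropic by (\ref{values}). Finally, suppose that
$(x',y')=F(w_1',w_2')$ lies in $U'$, with $w_j'$ in $\Lambda(w_j)$.
The vectors $x'+z_jy'=w_j'$ are isotropic, so the roots attached to
$(x',y')$ are again $z_1$ and $z_2$. Hence $w_j'$ lies in $U$, and
$\Lambda(w_j')=\Lambda(w_j)$. Therefore $\Lambda'(x',y')=\Lambda'(x,y)$.
\qed

{\bf Proof of Theorem \ref{multiple}. }
Put $r=2^t$. Every neighbor has dimension at least $r+1\geq 3$, so its
quadric is geometrically integral. Over a finite field all these quadrics
are rational. So we can assume that $k$ is infinite.

Applying Lemma \ref{double} $t$ times, starting from $b$, we get a linear
fibration $\Lambda:U\to\text{Gr}(r,V)$ for $\varphi$. Let $B$ be the closure
of its image, and let $\mathcal E$ be the tautological bundle on $B$.
The projection $\mathcal E\to C(\varphi)$ has the section
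$x\mapsto(\Lambda(x),x)$ over $U$. The image of this section contains the
dense subset $\Lambda(x)\cap U$ of the fiber over each point $\Lambda(x)$,
and so it is dense in $\mathcal E$. Hence $\mathcal E\to C(\varphi)$ is
birational, and so is the induced morphism
$$p:\P(\mathcal E)\to Q(\varphi).$$
Choose a dense open set $Q^0\subset Q(\varphi)$ over which $p$ is an
isomorphism, and a subspace $L$ in $B(\bar k)$ such that $\P(L)$ meets $Q^0$.

Let $V'\subset V$ be the space of $q$. We move $V'$ into general position.
Consider the set of $g$ in $SO(\varphi)(\bar k)$ such that
\begin{equation}
\label{general}
L+gV'=V\quad\text{and}\quad \P(L\cap gV')\text{ meets }Q^0.
\end{equation}
This set is open. To see that it is nonempty, take an orthonormal basis
$e_1,e_2,\ldots$ of $V$ over $\bar k$ whose first $c$ vectors span
$(V')^{\perp}$. As $\dim V\geq 2r$, we can form the totally isotropic
subspace $L_0$ spanned by $e_j+\sqrt{-1}\,e_{r+j}$ for $1\leq j\leq r$.
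Then $L_0+V'=V$, and $L_0\cap V'\neq 0$ because $c<r$.
By Witt's extension theorem, there is an isometry $g$ that takes $L_0$ to $L$
and takes a line in $L_0\cap V'$ to a point of $Q^0$. It satisfies
(\ref{general}). We can arrange that $\det g=1$ without changing $gV'$,
by first applying a reflection in a vector of $V'$ if necessary.

The group $SO(\varphi)$ is rational over $k$, by the Cayley transform,
and so its $k$-points are Zariski dense. Thus (\ref{general}) holds for some
$g$ defined over $k$, and we replace $V'$ by $gV'$.
Let $B^0\subset B$ be the open set of subspaces transverse to $V'$.
Intersecting them with $V'$ gives a vector bundle of rank $r-c$ on $B^0$.
Its projectivization $Z\subset\P(\mathcal E)$ is integral, has the same
dimension as $Q(q)$, and maps into $Q(q)$. By (\ref{general}), $Z$ meets
$p^{-1}(Q^0)$. So $p$ maps $Z$ birationally to $Q(q)$.
\qed

\section{A gap in the splitting pattern}

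We now show that a large first Witt index restricts the class of a form
modulo a power of the fundamental ideal $I$ of the Witt ring. The field $k$
is still arbitrary.

Let $q$ be an anisotropic form of dimension $n$ with $i=i_1(q)\geq 2$.
Let $2^t$ be the largest power of 2 dividing $n-i$. Karpenko proved that
$i\leq 2^t$ \cite{Karpenko2}. Put
$$s=2^t-i.$$
Then $t\geq 1$, $0\leq s\leq 2^t-2$, and $n+s$ is a multiple of $2^{t+1}$.

We use three facts about the Chow motive $M(Q)$ of $Q=Q(q)$. Write $T^a$ for
the Tate motive $\Z(a)[2a]$. The first two facts, due to Rost and Vishik,
can be found in \cite[sections 2--4]{Vishik1}.

(a) For a field extension $E/k$ and $0\leq a\leq n/2-1$, the motive $T^a$ is a
summand of $M(Q_E)$ if and only if $q_E$ has Witt index greater than $a$.
Over an algebraically closed field, $T^a$ occurs exactly once if $a<n/2-1$.

(b) Let $N$ be the indecomposable summand of $M(Q)$ that contains $T^0$
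over $\bar k$. Then the highest Tate motive in $N_{\bar k}$ is $T^{n-i-1}$,
and $N\otimes T^{i-1}$ is also a summand of $M(Q)$.

(c) The motive $N_{\bar k}$ contains $T^d$, where $d=(n-i-2^t)/2$.

Fact (c) is part of Vishik's theorem \cite[Theorem 2.1]{Vishik2}.
That theorem writes $\dim N+1=n-i$ as the shortest alternating sum of
decreasing powers of 2, and attaches Tate motives in $N_{\bar k}$ to each term.
The last term is $\pm 2^t$, and it gives $T^d$. The following lemma
restates this in terms of Witt indices.

\begin{lemma}
\label{gap}
For every field extension $E/k$, the anisotropic part of $q_E$ has
dimension at most $s$ or at least $2^{t+1}-s$.
\end{lemma}

{\bf Proof. }
If $q_E$ has Witt index at most $d$, its anisotropic part has dimension
at least $n-2d=2^{t+1}-s$. Otherwise, $T^d$ is a summand of $M(Q_E)$ by (a).
Since $d\leq n/2-2$, it occurs only once over the algebraic closure,
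and so it is a summand of $N_E$ by (c). By (b), $T^{d+i-1}$ is then a summand
of $M(Q_E)$. We have $d+i-1\leq n/2-1$ because $i\leq 2^t$. By (a) again,
$q_E$ has Witt index at least $d+i$. Its anisotropic part therefore has
dimension at most $n-2d-2i=s$.
\qed

\begin{lemma}
\label{congruence}
(1) Let $E/k$ be a field extension. If $q_E$ is congruent modulo $I^{t+1}E$
to an anisotropic form $\sigma$ of dimension at most $2^t$, then
$\dim\sigma\leq s$.

(2) At each ordering of $k$, the signature of $q$ differs from a multiple of
$2^{t+1}$ by at most $s$.
\end{lemma}

{\bf Proof. }
(1) The Witt class $q_E-\sigma$ is a finite sum of scalar multiples of
$(t+1)$-fold Pfister forms. Passing to their function fields one after
another, we reach a field over which $q$ and $\sigma$ are Witt equivalent.
By Hoffmann's separation theorem \cite{Hoffmann}, an anisotropic form of
dimension at most $2^t$ stays anisotropic over the function field of any form
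of dimension greater than $2^t$. So $\sigma$ becomes the anisotropic part
of $q$. Since $2^t<2^{t+1}-s$, Lemma \ref{gap} gives $\dim\sigma\leq s$.

(2) Write the signature as $2^{t+1}m+e$ with $|e|\leq 2^t$. Apply (1)
over the real closure, with $\sigma$ the definite form of signature $e$.
\qed

\section{Number fields}

We can now prove the conjecture over number fields. Only one property of
these fields is needed. A form is totally indefinite if it is indefinite at
every ordering of $k$; this is no condition if $k$ has no orderings.
The Hasse number $\tilde u(k)$ is the supremum of the dimensions of the
anisotropic totally indefinite forms over $k$. By the Hasse--Minkowski
theorem, number fields have $\tilde u\leq 4$. So do function fields of
curves over $\R$, by Witt.

\begin{theorem}
\label{main}
Let $q$ be an anisotropic form of dimension at least 3 over a field $k$,
with first Witt index $i$. Assume that $k$ is a number field, or more
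generally that $\tilde u(k)\leq\max(4,i)$.

(1) If $i\geq 2$, then for some $t\geq 1$, $q$ is a subform of codimension
$2^t-i$ in a multiple of a $t$-fold Pfister form.

(2) For every subform $q'$ of $q$ of codimension $j<i$, the quadric $Q(q)$ is
birational to $Q(q')\times\P^j$. In particular, $Q(q)$ is ruled if and only if
$i>1$.
\end{theorem}

Thus, over any field with finite Hasse number, the conjecture holds once the
first Witt index is large enough.

Let $X_k$ be the space of orderings of $k$. It is compact, and the sets
$\{a>0\}$ for $a$ in $k^*$ form a subbasis of open and closed sets.
The signature of a form is a locally constant function on $X_k$.
The next lemma is known \cite{EP}, but the proof is short enough to include.

\begin{lemma}
\label{signs}
Suppose that $\tilde u(k)$ is finite.

(1) Every 2-fold Pfister form is a multiple of $\langle 1,w\rangle$ for some
totally positive $w$.

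(2) Every open and closed subset of $X_k$ has the form $\{a>0\}$.

(3) For $m\geq 1$, every locally constant function $X_k\to 2^m\Z$ is the
signature of an element of $I^m$.
\end{lemma}

{\bf Proof. }
We can assume that $k$ has an ordering. For $a$ and $b$ in $k^*$, the form
$\langle a,b,ab\rangle$ has a positive entry at each ordering. So
$\langle a,b,ab,-1,\ldots,-1\rangle$ is totally indefinite, and it is isotropic
if its dimension is large. Hence $\langle a,b,ab\rangle$ represents a nonzero
sum of squares $w$. Comparing determinants, we find that
$\langle a,b,ab\rangle\cong\langle w,u,wu\rangle$ for some $u$. That is,
$$\langle 1,a\rangle\otimes\langle 1,b\rangle\cong
\langle 1,w\rangle\otimes\langle 1,u\rangle,$$
which proves (1). Taking signatures, we get $\{a>0\}\cap\{b>0\}=\{u>0\}$.
Thus the sets $\{a>0\}$ are closed under finite intersections and complements,
and (2) follows by compactness. The form $2^{m-1}\times\langle 1,a\rangle$
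lies in $I^m$, and its signature is $2^m$ on $\{a>0\}$ and zero elsewhere.
So (2) implies (3).
\qed

\begin{lemma}
\label{divisible}
Let $t\geq 1$, and suppose that $\tilde u(k)\leq\max(4,2^t)$. Let $\varphi$ be a
nonzero form in $I^{t+1}$ whose dimension is a multiple of $2^{t+1}$.
If $t=1$, assume that $\varphi$ is anisotropic. Then $\varphi$ is a multiple
of a $t$-fold Pfister form.
\end{lemma}

{\bf Proof. }
First note that an element of $I^l$ is determined by its signatures when
$2^l>\tilde u(k)$. Indeed, a nonzero anisotropic form with all signatures zero
is totally indefinite, while a nonzero anisotropic form in $I^l$ has
dimension at least $2^l$, by Arason and Pfister \cite[X.5.1]{Lam}.

Suppose that $t\geq 2$. Write $\dim\varphi=2^{t+1}m$ and
$\sgn\varphi=2^{t+1}f$, where $f$ takes integer values between $-m$ and $m$.
For $1\leq j\leq 2m$, Lemma \ref{signs}(2) gives an element $b_j$ that is positive
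exactly where $f+m\geq j$. The form $b=\langle b_1,\ldots,b_{2m}\rangle$ has
signature $2f$. Let $\pi$ be the sum of $2^t$ squares. Then $\pi\otimes b$ lies
in $I^{t+1}$ and has the same dimension and signatures as $\varphi$.
So $\varphi\cong\pi\otimes b$.

Suppose that $t=1$. The signatures of $\varphi$ are multiples of 4.
By Lemma \ref{signs}(3), there is an element $b$ of $I^2$ such that
$\varphi-\langle 1,1\rangle\otimes b$ has signature 0 or 4 at each ordering.
The anisotropic part $\nu$ of this class has dimension at most 4, since
otherwise it would be totally indefinite of dimension greater than
$\tilde u(k)$. As $\nu$ lies in $I^2$, it is
zero or similar to a 2-fold Pfister form. By Lemma \ref{signs}(1), it is
a multiple of $\langle 1,w\rangle$ for some totally positive $w$.
The classes $\langle 1,1\rangle\otimes b$ and $\langle 1,w\rangle\otimes b$
lie in $I^3$ and have the same signatures, so they are equal.
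Thus the Witt class of $\varphi$ is a multiple of $\langle 1,w\rangle$.
Since $\varphi$ is anisotropic, the form itself is a multiple of
$\langle 1,w\rangle$ \cite[VII.3.2]{Lam}.
\qed

{\bf Proof of Theorem \ref{main}. }
If $i=1$, the only assertion is that $Q(q)$ is not ruled, which is
Karpenko's theorem \cite[Theorem 6.4]{Karpenko1}. Let $i\geq 2$, and define
$n$, $t$ and $s=2^t-i$ as in the previous section. Then
$\tilde u(k)\leq\max(4,2^t)$. We claim that there is a form $\sigma$ of dimension
$s$ such that $q\perp\sigma$ lies in $I^{t+1}$.

If $t=1$, then $s=0$ and $n$ is a multiple of 4. So $q$ is congruent modulo
$I^2$ to $\langle 1,-\det q\rangle$. This binary form is isotropic by
Lemma \ref{congruence}(1), and hence $q$ lies in $I^2$.

Let $t\geq 2$. At each ordering, round the signature of $q$ to the nearest
multiple of $2^{t+1}$. By Lemma \ref{congruence}(2), this changes it by at
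most $s$. By Lemma \ref{signs}(3), the rounded function is the signature of an
element $\rho$ of $I^{t+1}$. Let $\sigma_0$ be the anisotropic part of $\rho-q$.
All its signatures have absolute value at most $s$. If we had
$\dim\sigma_0>s$, then $\sigma_0$ would be totally indefinite, and so
$\dim\sigma_0\leq\tilde u(k)\leq 2^t$. That contradicts
Lemma \ref{congruence}(1), applied to $-\sigma_0$.
Hence $\dim\sigma_0\leq s$. Both $\dim\sigma_0$ and $s$ have the parity of $n$,
and so we obtain $\sigma$ by adding hyperbolic planes to $\sigma_0$.
This proves the claim.

The dimension $n+s$ of $q\perp\sigma$ is a multiple of $2^{t+1}$.
By Lemma \ref{divisible}, $q\perp\sigma\cong\pi\otimes b$ for a $t$-fold
Pfister form $\pi$ and a form $b$ of dimension at least 2. This proves (1).
The forms $q$ and $q'$ have codimensions $s$ and $s+j<2^t$ in $\pi\otimes b$.
By Theorem \ref{multiple}, their quadrics are birational to $B\times\P^{i-1}$
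and $B\times\P^{i-1-j}$ for the same variety $B$. This proves (2).
\qed

The proof tells us how to recognize a ruled quadric from its coefficients.
Let $q$ be an anisotropic form of dimension $n\geq 3$ over a number field.
For $t\geq 1$, let $s_t$ be the least nonnegative integer such that $n+s_t$ is
a multiple of $2^{t+1}$. Call $t=1$ {\it admissible} if $s_1=0$ and $\det q$ is a
square. Call $t\geq 2$ admissible if $s_t\leq 2^t-2$, every real signature of $q$
is within $s_t$ of a multiple of $2^{t+1}$, and the anisotropic part of $q$ at
every finite place has dimension at most $s_t$. The last condition is
automatic for $s_t\geq 3$.

\begin{corollary}
\label{test}
The quadric $Q(q)$ is ruled if and only if some $t$ is admissible. In that case,
$i_1(q)$ is the maximum of $2^t-s_t$ over the admissible $t$.
\end{corollary}

{\bf Proof. }
If $Q(q)$ is ruled, the proof of Theorem \ref{main} gives a number $t$ with
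$s_t=2^t-i_1(q)$, and a form $\sigma$ of dimension $s_t$ with $q\perp\sigma$ in
$I^{t+1}$. This $t$ is admissible, because $I^3$ vanishes for $p$-adic fields.

Conversely, let $t$ be admissible. If $t=1$, then $q$ lies in $I^2$. If $t\geq 2$,
define $\sigma_0$ by rounding signatures as above. Its anisotropic part at
every place has dimension at most $s_t$, and so $\dim\sigma_0\leq s_t$ by
Hasse--Minkowski. In both cases, Lemma \ref{divisible} shows that $q$ has
codimension $s_t$ in a multiple of a $t$-fold Pfister form.
So $Q(q)$ is ruled by Theorem \ref{multiple}. The proof of that theorem gives a
totally isotropic subspace of dimension $2^t-s_t$ over the function field of
$Q(q)$, and so $i_1(q)\geq 2^t-s_t$.
\qed

For example, take any form of dimension 58 over a totally real cubic field with
signatures $58$, $32$ and $0$. The admissible values are $t=3$ and $t=4$, both
with $s_t=6$. So the first Witt index is 10, and the quadric is birational to the
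product of $\P^9$ with a quadric of dimension 47. This form is not a Pfister
neighbor, since a Pfister neighbor of dimension 58 has first Witt index 26.

\section{What remains over other fields?}
\label{other}

Theorem \ref{main}(1) is false over general fields. Vishik found a form of
dimension 16 with $i_1=2$ that is not a multiple of a binary form, although
Totaro showed that its quadric is ruled \cite{Totaro2}.
See O'Shea \cite{OShea} for related examples.

Extensions of odd degree pose another problem. By Springer's theorem, they do
not change $i_1$. So the conjecture predicts that a quadric is ruled if its form
becomes a multiple of a binary form over such an extension, but a ruling over
the extension need not descend. We prove the prediction when the binary form
also divides some 4-dimensional subform defined over $k$. In that situation, the
subform and its complement both become hyperbolic over an extension whose
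degree is twice an odd number.

\begin{theorem}
\label{odd}
Let $\psi$ be a form over a field $k$, and let $\nu$ be similar to a 2-fold Pfister
form. Suppose that both become hyperbolic over an extension $E/k$ of degree
$2m$, with $m$ odd. Then $Q(\psi\perp\nu)$ is birational to
$Q(\psi\perp\tau)\times\P^1$ for every 3-dimensional subform $\tau$ of $\nu$.
\end{theorem}

{\bf Proof. }
If $\nu$ is isotropic, then so is $\tau$, and both quadrics are rational.
Otherwise, after scaling, $\nu=\langle 1\rangle\perp\tau$ is the norm form of a
quaternion division algebra. Let $\Gamma$ be the set of $\lambda$ in $k^*$ such that
$Q(\lambda\chi\perp\tau)$ is birational to $Q(\chi\perp\tau)$ for all forms $\chi$
that become hyperbolic over $E$. This is a subgroup containing the squares.
We first show that $\Gamma$ contains every nonzero value of $\nu$. Every
quaternion is a product of two pure quaternions. So it suffices to find $\mu$
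in $k^*$ such that $\mu\tau(u)$ lies in $\Gamma$ for every vector $u\neq 0$.

Choose an isotropic vector $e$ of $\tau_E$. It defines a divisor $D$ of degree $2m$
on the conic $Q(\tau)$, and $D$ is cut out by a homogeneous polynomial $h$ of
degree $m$ over $k$. The line $\tau(x,e)=0$ is tangent to the conic at $e$. So on
$C(\tau)$, the norm $N_{E/k}\,\tau(x,e)$ is a nonzero constant times $h(x)^2$.
Let $r_u$ be the reflection in $u$, and let $\delta$ be the determinant of $\tau$ in a
fixed basis. For $x$ in $C(\tau)$, the Gram determinant of $x,u,e$ is
$$\delta\det(x,u,e)^2=-\tau(u)\,\tau(x,e)\,\tau(r_ux,e).$$
Take norms from $E$ to $k$ and then square roots. Since the variety of pairs
$(x,u)$ is integral, we find a single constant $\mu$ in $k^*$ such that
\begin{equation}
\label{norm}
h(x)\,h(r_ux)=\mu\,\tau(u)^{-m}\,N_{E/k}\det(x,u,e).
\end{equation}

Now fix $u$ and a basis $w_0,w_1$ of $u^{\perp}$. Put $\alpha=\tau(u)$ and
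$f=\tau(w_0+yw_1)\in k[y]$. The generic point of the conic is $x=zu+w_0+yw_1$ with
$\alpha z^2+f=0$, and $r_u$ is its conjugation over $k(y)$. The polynomial
$g=N_{E/k}\det(w_0+yw_1,u,e)$ is a nonzero norm from $E(y)$. So it is a
similarity factor of $\chi$ over $k(y)$, by Scharlau's norm principle
\cite[VII.4.3]{Lam}. As $m$ is odd, (\ref{norm}) shows that $\mu\alpha g$ is a norm
from $k(y)(\sqrt{-\alpha f})$, and hence a similarity factor of
$\langle\alpha,f\rangle$. Therefore
$$\mu\alpha g\,\big(\chi\perp\langle\alpha,f\rangle\big)\cong
\mu\alpha\chi\perp\langle\alpha,f\rangle.$$
This says that the projections of $Q(\chi\perp\tau)$ and $Q(\mu\alpha\chi\perp\tau)$ to
$\P(u^{\perp})$ have isomorphic generic fibers. So $\mu\alpha$ lies in $\Gamma$, as we wanted.

To finish, project $Q(\psi\perp\nu)$ to the projective line of a binary subform of
$\nu$. The generic fiber is the quadric of $\psi\perp\tau'$ over $K=k(\P^1)$, where
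$\tau'$ is a 3-dimensional subform of $\nu_K$. Write
$\nu_K\cong\langle v\rangle\perp\tau'$. Since $\nu_K\cong v\nu_K$, Witt cancellation gives
$\tau'\cong v\tau_K$. By the first part of the proof, applied over $K$, the generic
fiber is birational to $Q(\psi\perp\tau)_K$.
\qed

We do not know how to remove the hypothesis on the subform $\nu$. Nor do our
results settle the quadratic Zariski problem, which asks whether stably
birational quadrics of the same dimension are birational, even over number fields.

\end{document}
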